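\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Deformation rings for quaternion blocks]{The universal deformation rings of blocks with generalized quaternion defect groups}
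\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be any $2$-block of a finite group $G$ with a generalized quaternion defect group $D$. We give the complete list of rings that occur as universal deformation rings $R(G,V)$ of modules $V$ in $B$ with one-dimensional stable endomorphism ring. They are all complete intersections. Such a ring is a subquotient of the group ring of $D$ exactly when it is finite dimensional modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $k$ be an algebraically closed field of characteristic $2$, let $W$ be its ring of Witt vectors, and let $G$ be a finite group. The lifts of a finitely generated $kG$-module $V$ to complete local rings are governed by its versal deformation ring $R(G,V)$. Bleher and Chinburg \cite{bc} proved that this ring is universal when the stable endomorphism ring $\sEnd_{kG}(V)$ is $k$. They asked the following, in every characteristic.

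\begin{question}\label{qu:main}
Suppose $\sEnd_{kG}(V)\cong k$ and $V$ belongs to a block with defect group $D$. Is $R(G,V)$ a subquotient of the $W$-algebra $WD$?
\end{question}

The answer is affirmative for cyclic blocks \cite{bc} and for many blocks with dihedral defect groups \cite{3sim,2sim}. The proofs start from a list of all indecomposable modules of the block.

Suppose that $D$ is generalized quaternion of order $2^n\ge8$. Put $N=2^{n-2}$, let $\zeta$ be a root of unity of order $2N$, and define
$$p_n(t)=\prod_{i=1}^{N-1}(t-\zeta^i-\zeta^{-i})\in W[t].$$
In this case $R(G,V)$ has been found for special classes of modules. Bleher \cite{quat} considered blocks with three simple modules, under a hypothesis on the center, and modules inflated from a dihedral block of a quotient group. She obtained the rings $W$ and $W[[t]]/(p_n(t))$. Bleher, Llosent and Schaefer \cite{tame}, building on \cite{brauer}, treated the finitely many modules with $\End_{kG}(V)\cong k$ in any tame block. Bleher, Chinburg and Soto \cite{bcs} treated endo-trivial modules and nilpotent blocks. On the other hand, Bleher \cite{large} showed that Question \ref{qu:main} can have a negative answer. She found modules for $\mathrm{SL}_2(\mathbb{F}_q)$ and $\tilde A_7$ with $R(G,V)\cong W[[t]]/(2f_V(t))$, where the power series $f_V$ was left undetermined.

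We find the rings for all blocks with defect group $D$ and all $V$.

\begin{thm}\label{thm:main}
Let $B$ be a block of $G$ with a generalized quaternion defect group $D$ of order $2^n\ge8$ and with $l$ isomorphism classes of simple modules. As $V$ ranges over the finitely generated $kG$-modules in $B$ with $\sEnd_{kG}(V)\cong k$, the $W$-algebras $R(G,V)$ are, up to isomorphism, exactly those in the appropriate row of this table:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&\text{rings finite over }W&W[[t]]/(g),\text{ where }g\text{ is}\\ \hline
l=1&W[\Z/2\times\Z/2]&\text{none}\\
l=2&W,\ \ W[\Z/2],\ \ W[[t]]/(p_n(t))&4,\ \ 2^{n-1},\ \ 2^{n-1}t\\
l=3,\ n\ge4&W,\ \ W[[t]]/(p_n(t))&4,\ \ 2^{n-1},\ \ 2^{n},\ \ 2^{n-1}t\\
l=3,\ n=3&W&4,\ \ 8
\end{array}$$
In particular, $R(G,V)$ is always a complete intersection of dimension one. It is a subquotient of $WD$ if and only if $R(G,V)/2R(G,V)$ is finite dimensional.
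\end{thm}

The rows are exhaustive, since $l\le3$, and $l=2$ implies $n\ge4$ \cite{olsson}. The first row is not new. There $B$ is nilpotent, so one may take $G=D$ \cite{puig}. Then $V$ is endo-trivial \cite{carlson}, and $R(D,V)$ is the group ring of $D/[D,D]$ \cite[Thm.~1.1]{bcs}.

We do not classify the modules $V$. Instead we use that modules in $B$ have period dividing $4$. The resulting Herbrand quotient is a quadratic form on virtual characters, and the characters of the lifts of $V$ are short vectors for this form. This determines the rings that are finite over $W$; as in \cite{quat,brauer}, the polynomial $p_n$ comes from generalized decomposition numbers. For the other rings, we find the characteristic by comparing the obstruction class of a generic deformation with its derivative.

In \S\ref{s:prelim} we collect general facts on deformations and Tate cohomology, and in \S\ref{s:blocks} the block theory that we need. In \S\ref{s:stable} we compute extension groups for $V$ and its lifts. The quadratic form is studied in \S\ref{s:char}. Theorem \ref{thm:main} is proved in \S\ref{s:udr}.

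\section{Preliminaries}\label{s:prelim}

Let $F$ be the fraction field of $W$, and let $v$ be the valuation of $\overline F$ with $v(2)=1$. We write $\OO$ for the valuation ring of a sufficiently large finite extension of $F$. Lengths of $\OO$-modules are normalized by $\len(\OO/c\OO)=v(c)$. Modules are finitely generated.

Let $\hat{\mathcal C}$ be the category of complete local commutative Noetherian $W$-algebras with residue field $k$. A lift of $V$ over $A\in\hat{\mathcal C}$ is an $A$-free $AG$-module $M$ with an isomorphism $k\otimes_AM\cong V$.

\begin{prop}[{\cite[Prop.~2.1]{bc}, \cite[\S1.6]{mazur}, \cite{boeckle}}]\label{prop:udr}
Suppose $\sEnd_{kG}(V)\cong k$. There is a lift $U$ over $R=R(G,V)$ such that every lift over any $A\in\hat{\mathcal C}$ is isomorphic to the base change of $U$ along a unique morphism $R\to A$. Moreover,
$$R\cong W[[t_1,\dots,t_e]]/(f_1,\dots,f_{e'}),$$
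where $e=\dim\Ext^1_{kG}(V,V)$ and $e'=\dim\Ext^2_{kG}(V,V)$.
\end{prop}

When $e=e'$, we put $J=\det(\partial f_i/\partial t_j)\in R$.

For a commutative ring $A$ and $A$-free $AG$-modules $M,M'$, write
$$E^i(M,M')=\hat H^i(G,\Hom_A(M,M')).$$
We use two forms of Tate duality (see \cite[VI.7]{brown}). If $A$ is a proper quotient of a discrete valuation ring, the trace defines a map $t_G:E^{-1}(M,M)\to A$. Composition followed by $t_G$ pairs $E^i(M,M')$ perfectly with $E^{-1-i}(M',M)$. If $A=\OO$, we define instead
$$t_G:E^0(M,M)\to\OO[\tfrac12]/\OO,\qquad t_G(f)=\tr(f)/|G|,$$
and this pairs $E^i(M,M')$ perfectly with $E^{-i}(M',M)$. In both cases $t_G\circ\cores_H^G=t_H$ for $H\le G$.

Suppose $A$ is local. Splitting off contractible summands from the Tate cochain complex of $\Hom_A(M,M')$ leaves a complex $K(M,M')$ of free $A$-modules whose differentials $d^i:K^i\to K^{i+1}$ vanish modulo the maximal ideal. It computes $E^*$ after every base change. If $M$ and $M'$ lift $V$, the rank of $K^i$ is $\dim E^i(V,V)$.

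\begin{lemma}\label{lem:complex}
Suppose $\sEnd_{kG}(V)\cong k$.
\begin{enumerate}
\item[(i)] Let $M,M'$ be the lifts given by $\phi,\phi':R\to A$. In $K(M,M')$, the entries of $d^0$ generate the same ideal as the elements $\phi(r)-\phi'(r)$, $r\in R$. In particular, $E^0(M,M)$ is generated by the identity.
\item[(ii)] For $K(U,U)$ and every $R$-module $T$, the Kodaira--Spencer map identifies $\mathrm{Der}_W(R,T)$ with $\ker(d^1\otimes T)$. If $e=e'$, then $\det d^1$ is a unit multiple of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $K^0$ has rank one, and homomorphisms in the image of the norm always lift. So $d^0$ vanishes modulo a proper ideal if and only if $\mathrm{id}_V$ lifts to a homomorphism $M\to M'$ modulo that ideal. By universality, this happens if and only if $\phi$ and $\phi'$ agree there. This proves (i).

The group $\ker(d^1\otimes T)=H^1(G,\End_R(U)\otimes T)$ classifies the lifts of $U$ to $R\oplus T$. By (i), each automorphism of $U$ extends to any such lift. Hence these lifts correspond bijectively to the sections $R\to R\oplus T$, that is, to derivations. Therefore the transpose of $d^1$ presents the module of continuous differentials of $R$ over $W$. Comparing Fitting ideals gives (ii).
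\end{proof}

\begin{lemma}\label{lem:full}
Suppose $\sEnd_{kG}(V)\cong k$. Let $\Lambda$ be a finite dimensional local $k$-algebra, and let $M$ be a $kG$-$\Lambda$-bimodule, free over $\Lambda$, with $M\otimes_\Lambda k\cong V$. Assume that $\Phi=M\otimes_\Lambda-$ is injective on $\Ext^1_\Lambda(k,k)$. Then, for all $\Lambda$-modules $T,T'$, the map
$$\Hom_\Lambda(T,T')\to\sHom_{kG}(\Phi T,\Phi T')$$
is surjective, and $\Phi$ is injective on $\Ext^1_\Lambda(T,T')$. Consequently, $\Phi$ takes non-isomorphic non-projective indecomposable modules to non-isomorphic indecomposable objects of the stable category.
\end{lemma}

\begin{proof}
The two assertions hold for $T=T'=k$. They follow together in general by induction on the lengths, using the four lemma. If $\Phi T$ is projective, then $\Ext^1_\Lambda(T,k)=0$, so $T$ is projective. Thus, for non-projective indecomposable $T$, the ring $\sEnd(\Phi T)$ is a non-zero quotient of the local ring $\End(T)$. The last statement follows.
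\end{proof}

\section{Blocks with generalized quaternion defect groups}\label{s:blocks}

The following is assumed from now on.

\begin{hypo}\label{hyp}
$B$ is a block of $WG$ with a generalized quaternion defect group $D$ of order $2^n=4N\ge8$ and with $l\in\{2,3\}$ simple modules. We fix a cyclic subgroup $C=\langle\sigma\rangle$ of index $2$ in $D$, and $z=\sigma^N$ is the involution of $D$.
\end{hypo}

Over every algebraically closed extension of $k$, the block is of infinite tame representation type \cite{bd}.

Let $\xi\in H^2(C,W)$ be the periodicity class associated with $\sigma$. Let $u_D\in H^4(D,W)$ be minus the second Chern class of a faithful two-dimensional representation, chosen so that $u_D|_C=\xi^2$. It is invertible in $\hat H^*(D,W)$.

\begin{lemma}\label{lem:period}
There is a class $u\in HH^4(B)$ that acts invertibly on Tate cohomology of modules in $B$. If $l=2$, there is also $\beta\in HH^2(B)$ with $2\beta=0$ and $\beta^2=2^{n-1}u$.
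\end{lemma}

\begin{proof}
By \cite[Thm.~5.6]{linck}, the ring of classes in $H^*(D,W)$ that are stable under the fusion system of $B$ embeds in $HH^*(B)$. After restriction to $iM$, where $i$ is a source idempotent, a class acts by cup product. The fusion system is generated by inner automorphisms and automorphisms of quaternion subgroups of order $8$, so $u_D$ is stable. Its image $u$ acts invertibly, because $M$ is a summand of $Bi\otimes_{WD}iM$.

If $l=2$, the focal subgroup is a quaternion subgroup of index $2$. The class $\eta\in H^1(D,\mathbb F_2)$ with this kernel is stable, and $\eta^3\neq0$. Let $\beta$ be the integral Bockstein of $\eta$. Then $\beta^2$ is the Bockstein of $\eta^3$, which is $2^{n-1}u_D$.
\end{proof}

The rest of this section is needed only in \S\ref{ss:torsion}. Let $C_4\le C$ have order $4$. Let $(C_4,b)$ be the Brauer pair contained in a maximal $B$-Brauer pair $(D,b_D)$, and put $H=N_G(C_4,b)$. The block $WHb$ has defect group $D$. It is nilpotent, since each quaternion subgroup of order $8$ contains $C_4$ and none of its automorphisms of order $3$ preserves $C_4$. By \cite{puig}, $WHb$ is Morita equivalent to $WD$, and the equivalence preserves vertices of modules and of bimodules.

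Let $A$ be a commutative $W$-algebra and $M$ an $A$-free module over $A\otimes_WB$. Let $M^\flat$ be the $AD$-module corresponding to $bM$. Put $E^*=E^*(M,M)$ and $E_P^*=\hat H^*(P,\End_A(M^\flat))$ for $P\le D$. Restriction and corestriction between $G$ and $H$ give maps $\res_D:E^*\to E_D^*$ and $\cores_D:E_D^*\to E^*$. Composing with those between $D$ and $C$, we get
$$\res:E^*\to E_C^*,\qquad\cores:E_C^*\to E^*,\qquad\cores(y\cdot\res w)=\cores(y)\,w .$$

\begin{lemma}\label{lem:local}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] The element $\cores(1)$ is the image of twice a unit of $Z(B)$. There is a unit $c\in Z(B)$ with $t_D(\res_Dw)=t_G(cw)$, for either form of Tate duality.
\item[(ii)] $\res\cores(\sigma^{-1}\xi)=\bigl(\res\cores(\sigma^{-1})-2\sigma\bigr)\xi$.
\item[(iii)] There is $u'\in E^4$ with $\res u'=\xi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
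Let $c_0\in Z(WHb)\cong Z(WD)$. Applying the Brauer homomorphism at $(D,b_D)$ shows that the residue in $k$ of $1_B\Tr_H^G(c_0)$ is that of $c_0$, multiplied by the odd number $[N_G(D,b_D):N_H(D,b_D)]$. So $\cores_D$ takes central units to central units. The symmetrizing forms of $WHb$ and $WD$ correspond up to a central unit. Hence $t_D(y)=t_H(c_0y)$ for some unit $c_0$. Now (i) follows, with $c=\cores_D(c_0)$.

Write $bWGb=WHb\oplus\mathcal Y$, where $\mathcal Y=bW[G\setminus H]b$, and let $\mathcal Y^\flat$ be the corresponding $WD$-bimodule. The Mackey formula reads
$$\res_D\cores_D(y)=y+\varepsilon(y),$$
where $\varepsilon(y)$ is $\mathcal Y^\flat\otimes y$ composed with fixed maps $M^\flat\to\mathcal Y^\flat\otimes_{WD}M^\flat\to M^\flat$. The map $\varepsilon_C=\res^D_C\circ\,\varepsilon\circ\cores_C^D$ has the same description over $WC$.

The summands of $\mathcal Y$ have vertices of the form $\{(g,\iota(g)):g\in P\}$ with $P\le D$ and $\iota:P\to D$ injective. No vertex contains such a group with $P=\iota(P)=C_4$. Indeed, the Brauer quotient of $\mathcal Y$ at that group is spanned by elements $bgb$ with $g\in N_G(C_4)\setminus H$, and these vanish. So the vertices of $\mathcal Y^\flat$ have order at most $2$ after restriction to $C\times C$, and at most $4$ after restriction to $C\times D$.

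A cohomology class that vanishes on the vertices of a module acts as zero on it. The two pullbacks of $\xi$ agree on the vertices in $C\times C$. The pullbacks of $\xi^2$ and $u_D$ agree on those in $C\times D$. Therefore
$$\varepsilon_C(y\xi)=\varepsilon_C(y)\xi,\qquad\varepsilon(u_D)|_C=\varepsilon(1)|_C\,\xi^2 .$$
Since $D\setminus C$ inverts $\sigma$ and negates $\xi$, we obtain
$$\res\cores(\sigma^{-1})=\sigma^{-1}+\sigma+\varepsilon_C(\sigma^{-1}),\quad
\res\cores(\sigma^{-1}\xi)=(\sigma^{-1}-\sigma+\varepsilon_C(\sigma^{-1}))\xi .$$
This gives (ii). For (iii), take $u'=\cores_D(1)^{-1}\cores_D(u_D)$.
\end{proof}

\section{Stable endomorphism rings}\label{s:stable}

Let $V$ be a $kG$-module in $B$ with $\sEnd_{kG}(V)\cong k$. We use $R$, $U$, $e$, $J$ as in \S\ref{s:prelim}, and put $\overline R=R/2R$ and $\overline U=U/2U$. By Lemma \ref{lem:period} and duality, $\Ext^2_{kG}(V,V)$ is dual to $\Ext^1_{kG}(V,V)$, so $e'=e$.

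\begin{prop}\label{prop:e}
We have $e\le2$. If $e=2$, then $R$ is free of rank $4$ over $W$ and $\dim\Ext^1_{kG}(\overline U,V)\le1$.
\end{prop}

\begin{proof}
We use non-commutative deformations of order two (cf.\ \cite{laudal}). Let $\alpha_1,\dots,\alpha_e$ be a basis of $\Ext^1(V,V)$, with dual basis $t_1,\dots,t_e$. Let $\mathcal R$ be the space of quadratic elements of $k\langle t_1,\dots,t_e\rangle$ given by the image of the dual of the Yoneda product $\Ext^1\otimes\Ext^1\to\Ext^2$. The obstruction to extending the first order deformation $\sum\alpha_it_i$ is $\sum\alpha_i\alpha_jt_it_j$, which vanishes modulo $\mathcal R$. So Lemma \ref{lem:full} applies to
$$\Lambda=k\langle t_1,\dots,t_e\rangle/\bigl((\mathcal R)+(t_1,\dots,t_e)^3\bigr).$$
As the block is tame, $\Lambda$ has no two-parameter family of pairwise non-isomorphic indecomposable modules. The two-dimensional indecomposable $\Lambda$-modules are parametrized by $\mathbb P^{e-1}$, so $e\le2$.

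Let $e=2$. The trilinear form $t_G(u^{-1}\alpha\alpha'\alpha'')$ on $\Ext^1(V,V)$ is cyclically invariant. In dimension two this makes it symmetric. So $\mathcal R$ consists of symmetric tensors, and $\dim\mathcal R\le2$. Put $\delta=t_1t_2+t_2t_1$. A symmetric tensor is a square modulo $\delta$. Hence, if $\delta\in\mathcal R$ or $\dim\mathcal R\le1$, then $\Lambda$ has a quotient isomorphic to $k[x,y]/(x^2,xy^2,y^3)$. This algebra is wild \cite{drozd}, a contradiction.

So $\mathcal R$ has a basis $t_1^2+c_1\delta$, $t_2^2+c_2\delta$. It contains $(xt_1+yt_2)^2$ when $c_1x^2+c_2y^2=xy$, and this equation has two solutions in $\mathbb P^1$. After a change of basis, $\mathcal R$ is spanned by $t_1^2$ and $t_2^2$. The same obstruction calculation in commuting variables shows that these are the initial forms of the two relations of $\overline R$. Hence $\dim\overline R=4$, and $R$ is a complete intersection which is free over $W$.

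Since $\overline R$ is Gorenstein, $K(\overline U,\overline R\otimes_kV)$ computes $E^*(\overline U,V)$. In degrees $0,1,2$ it is $\overline R\to\overline R^2\to\overline R^2$. The linear parts of the differentials are multiplication by $\sum\alpha_it_i$, that is, $(t_1,t_2)$ and $\mathrm{diag}(t_1,t_2)$. The two maps therefore have $k$-ranks at least $3$ and $4$, and the middle cohomology has dimension at most $8-3-4=1$.
\end{proof}

Thus there are two cases. In the \emph{finite case}, $R$ is a complete intersection which is free of finite rank over $W$. In the \emph{torsion case}, $R=W[[t]]/(g)$ with $g\in2W[[t]]$.

A \emph{point} of $R$ is a morphism $\phi:R\to\OO$. Let $L_\phi$ be the corresponding lift. For $\OO G$-lattices $L,L'$ in $B$, define the additive Herbrand quotient
$$h(L,L')=\sum_{i=0}^3(-1)^i\len E^i(L,L').$$

\begin{lemma}\label{lem:lifts}
Let $\phi$ be a point of $R$, let $L=L_\phi$, and put $a=v(|G|/\dim V)$.
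\begin{enumerate}
\item[(i)] We have $a\ge1$, $E^0(L,L)\cong\OO/2^a$, $E^{\pm1}(L,L)=0$ and $\len E^2(L,L)=v(\phi(J))$. Thus $\phi(J)\ne0$ and $h(L,L)=a+v(\phi(J))$.
\item[(ii)] If $\phi'\neq\phi$ is another point, then $h(L,L_{\phi'})<a$. If $e=1$, then $h(L,L_{\phi'})=-2v(\phi(t)-\phi'(t))$.
\item[(iii)] In the finite case, $v(\phi(J))<a$. If $e=2$, then $h(\OO\otimes_WU,L)\le2a-v(\phi(J))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $E^0(L,L)$ is generated by the identity, which is non-zero. By duality, the identity has the same order as $\dim V/|G|$ modulo $\OO$. In $K(L,L)$ we have $d^0=0$, and the cohomology is torsion. So the square matrix $d^1$ is injective and $d^2=0$. Now apply Lemma \ref{lem:complex}(ii) and duality.

(ii) In $K(L,L_{\phi'})$, the entries of $d^0$ generate a non-zero proper ideal $I$, described in Lemma \ref{lem:complex}(i). So $E^0=0$ and $E^1\cong\OO/I$. By duality, $E^3$ has the same length as $E^1$. The map $d^1$ has rank $e-1$, and $E^2$ is the torsion submodule of its cokernel. Hence $E^2=0$ if $e=1$. If $e=2$, then $E^2$ is cyclic and killed by $2^a$.

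(iii) Put $R_\OO=\OO\otimes_WR$ and $U_\OO=\OO\otimes_WU$. As $R_\OO$ is Gorenstein, the complex $K(U_\OO,R_\OO\otimes_\OO L)$ over $R_\OO$ computes the groups $E^*(U_\OO,L)$ over $\OO$. The kernel of $d^0$ is the annihilator of $\ker(\phi:R_\OO\to\OO)$. For a finite flat complete intersection, $\phi$ maps this annihilator isomorphically onto $\phi(J)\OO$ \cite[Appendix]{mr}. By (i), $\phi(d^{-1})$ generates $2^a\OO$. Hence
$$\len E^0(U_\OO,L)=a-v(\phi(J))\ge0 .$$
If $e=2$, the socle of $E^2(U_\OO,L)$ is a quotient of $\Ext^1(\overline U,V)$. So $E^2(U_\OO,L)$ is cyclic by Proposition \ref{prop:e}, and it is killed by $2^a$. This gives the bound on $h(U_\OO,L)$.

Suppose $v(\phi(J))=a$. Then $e\ge1$. The surjection $U_\OO\to L$ factors through a projective module, and so does $\overline U\to V$. By Lemma \ref{lem:full} for $\Lambda=\overline R$, this map spans $\sHom(\overline U,V)$. As $\overline U$ is filtered by copies of $V$, it is projective. Therefore $\Phi=\overline U\otimes_{\overline R}-$ induces an exact functor of stable categories. It is full and injective on $\Ext^1$, hence fully faithful. The dimensions of the $\Ext^i_{\overline R}(k,k)$ are then bounded, so $e=1$ and $\overline R\cong k[t]/(t^r)$ with $r\ge2$.

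Over a symmetric algebra, the Auslander--Reiten triangle ending in $T$ is given by the socle of $\sHom(T,\Omega T)$ as an $\sEnd(T)$-module. So $\Phi$ preserves these triangles, and its image is a finite component of the stable Auslander--Reiten quiver of the block. This is impossible for a connected algebra of infinite representation type \cite[VII.2.1]{ars}.
\end{proof}

\section{Ordinary characters for blocks with generalized quaternion defect groups}\label{s:char}

For $g\in G$, put $w(g)=2(j+1)$ if the $2$-part of $g$ has order $2^j>1$, and $w(g)=0$ if $g$ has odd order.

\begin{lemma}\label{lem:herbrand}
If $L,L'$ are lattices in $B$ with characters $\theta,\theta'$, then
$$h(L,L')=\frac1{|G|}\sum_{g\in G}w(g)\,\theta(g^{-1})\theta'(g).$$
\end{lemma}

\begin{proof}
The definition of $h(L,T)$ makes sense for every $\OO G$-module $T$. By periodicity it is additive in $T$. It vanishes on projective $kG$-modules, and hence on all $kG$-modules, since the Cartan matrix is non-singular. So it depends only on the character of $T$. By Artin induction and Shapiro's lemma, we are reduced to the Tate cohomology of a linear character of a cyclic group, of order $2^j$ times an odd number. Both sides are then $2j$ for the trivial character. They are $-2v(1-\epsilon)$ if a generator acts by a root of unity $\epsilon\ne1$.
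\end{proof}

\begin{dfn}\label{def:gamma}
Let $\lambda$ be the character of $C$ with $\lambda(\sigma)=\zeta$. Let $\Gamma$ be the group of triples $(\psi;x,y)$ of the following kind: $\psi=\sum_{i\in\Z/2N}c_i\lambda^i$ is a virtual character with $c_i=c_{-i}$, taken modulo the regular character, and $x,y$ are integers with the parity of $\psi(1)$. Put
$$Q(\lambda^i,\lambda^i)=n-1,\qquad Q(\lambda^i,\lambda^j)=-v(\zeta^i-\zeta^j)\quad(i\ne j).$$
With $\kappa=1$ for $l=3$ and $\kappa=3$ for $l=2$, define a bilinear form on $\Gamma$ by
$$h\bigl((\psi;x,y),(\psi';x',y')\bigr)=Q(\psi,\psi')+\tfrac12(xx'+\kappa yy').$$
We abbreviate $Q(\psi,\psi)$ to $Q(\psi)$ and $h(\theta,\theta)$ to $h(\theta)$. Let $\Gamma_0$ consist of the triples that can be written as $(\psi;4x',2^{l-1}y')$ with integers $x',y'$, where $\psi(1)=0$ and $c_0\equiv x'+y'\pmod 2$.
\end{dfn}

\begin{prop}\label{prop:table}
After multiplication by suitable signs, the irreducible characters in $B$ can be labelled as follows: $\chi_1,\dots,\chi_4$ of height $0$; $\chi_5$ and, if $l=3$, $\chi_6$ of height $n-2$; and $\chi_{7,i}$, $1\le i<N$, of height $1$. This can be done so that the homomorphism $\theta\mapsto[\theta]\in\Gamma$ given by
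\begin{gather*}
[\chi_1]=(1;1,1),\qquad[\chi_2]=(1;-1,-1),\\
[\chi_3]=(\lambda^N;1,-1),\qquad[\chi_4]=(\lambda^N;-1,1),\\
[\chi_5]=(0;2,0),\qquad[\chi_6]=(0;0,2),\qquad[\chi_{7,i}]=(\lambda^i+\lambda^{-i};0,0)
\end{gather*}
has the following properties.
\begin{enumerate}
\item[(i)] Its kernel is spanned by the projective characters. The virtual characters vanishing on elements of odd order map onto $\Gamma_0$.
\item[(ii)] It carries the form of Lemma $\ref{lem:herbrand}$ to the form $h$ on $\Gamma$.
\item[(iii)] If $[\theta]=(\psi;x,y)$, the generalized decomposition number of $\theta$ at $\sigma$ is $\pm\psi(\sigma)$, with a sign independent of $\theta$. The group $\mathrm{Gal}(\overline F/F)$ acts on $[\theta]$ through $\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
This restates the character theory of \cite{olsson}. Blocks with defect group $D$ and the same fusion system are isotypic \cite{cp}, and $l$ determines the fusion system. All the assertions are invariant under isotypies. So it is enough to read them from one principal block for each $l$.

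Let $q\equiv3\pmod4$ be a prime. For $l=3$, take $\mathrm{SL}_2(\mathbb F_q)$ with $v(q+1)=n-1$. The signed degrees of $\chi_1,\dots,\chi_6$ and $\chi_{7,i}$ are
$$-q,\quad1,\quad\tfrac{1-q}2,\quad\tfrac{1-q}2,\quad\tfrac{q+1}2,\quad\tfrac{q+1}2,\quad1-q .$$
For $l=2$, take the normalizer of $\mathrm{SL}_2(\mathbb F_q)$ in $\mathrm{SL}_2(\mathbb F_{q^2})$ with $v(q+1)=n-2$. The signed degrees of $\chi_1,\dots,\chi_5$ and $\chi_{7,i}$ are $-q,\,1,\,-q,\,1,\,q+1,\,1-q$.

In both groups, $\theta(\sigma^j)=\psi(\sigma^j)$ for $0<j<N$, and the characters other than the $\chi_{7,i}$ have values in $F$. This gives (iii). The span of the projective characters has the basis
$$\chi_1+\chi_3-\chi_5+\sum_i\chi_{7,i},\qquad\chi_2+\chi_4+\chi_5+\sum_i\chi_{7,i},$$
together with $\chi_1-\chi_2-\chi_5-\chi_6$ if $l=3$. Taking the orthogonal complement gives (i).

The $2$-section of $\sigma^j$, $0<j<N$, contributes $(\psi\psi')(\sigma^j)/2N$ to the inner product of $\theta$ and $\theta'$. If $l=3$, the section of $z$ contributes $(\psi\psi')(z)/4N+(xx'+yy')/8$. If $l=2$, it contributes $(\psi\psi')(z)/4N+xx'/8$, and the remaining class of elements of order $4$ contributes $yy'/4$. We have $Q(\psi,\psi')=\frac1{4N}\sum_{g\in C}w(g)(\psi\psi')(g)$, so weighting these contributions by $w$ gives (ii).
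\end{proof}

For a virtual character $\theta$ in $B$, let $2^{a(\theta)}$ be the order of $\theta(1)/|G|$ in $F/W$. By (i), $a(\theta)$ depends only on the coset $[\theta]+\Gamma_0$. From now on we often write $\theta$ for $[\theta]=(\psi;x,y)$. We have
\begin{equation}\label{eq:a}
\begin{gathered}
a(\theta)\le n,\text{ with equality if and only if $\psi(1)$ is odd};\\
a(\theta)\le\max(n-2,2)\text{ if }4\mid\psi(1).
\end{gathered}
\end{equation}
The first line follows from the heights. For the second, note that $\max(N,4)\,\theta\in\Gamma_0$.

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item[(i)] Let $\theta_1,\dots,\theta_r$, $r\ge2$, be distinct elements $\theta_j=(\psi_j;x_j,y_j)$ of one coset of $\Gamma_0$, with $h(\theta_j)<2a(\theta_j)$. If $r=2$, assume $h(\theta_1,\theta_2)<0$. After a common change of sign, one of the following holds:
\begin{enumerate}
\item[(I)] each $\psi_j$ is $1$ or $\lambda^N$;
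\item[(II)] $n\ge4$ and each $\theta_j$ is one of the $\chi_{7,i}$.
\end{enumerate}
\item[(ii)] If $h(\theta)=4$ and $a(\theta)=2$, then $n=4$ and $\theta=\pm(\chi_{7,1}+\chi_{7,3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subset\Z/2N$ with $s$ elements, put $\psi_I=\sum_{i\in I}\lambda^i$ and $Q(I)=Q(\psi_I)$. Then $Q(I)=s(n-1)-v(\delta_I)$, where $\delta_I$ is the discriminant of the $\zeta^i$, $i\in I$. By Hadamard's inequality, every complex conjugate of $\delta_I$ has absolute value at most $s^s$. Hence
\begin{equation}\label{eq:hadamard}
Q(I)\ge s\log_2(2N/s).
\end{equation}
The right side is concave in $s$, and $Q(I)$ is unchanged on passing to the complement. So every proper non-empty $I$ has $Q(I)\ge n-1$, and $Q(I)\ge2n-4$ if $s$ is even. If $4\le s\le N$, then $Q(I)\ge4n-12$.

Let $\theta=(\psi;x,y)$ satisfy $h(\theta)\le2a(\theta)$ and $h(\theta)<2n$. Write $\psi=\psi_{I_1}+\dots+\psi_{I_p}$ for nested proper non-empty symmetric sets $I_j$. We have
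$$Q(\psi)=\sum_{i<j}v(\zeta^i-\zeta^j)(c_i-c_j)^2,$$
and each coefficient is at least $1/N$. So if $p\ge2$, then
\begin{equation}\label{eq:levels}
Q(\psi)\ge\sum_jQ(I_j)+2/N>2n-2 .
\end{equation}
By \eqref{eq:a}, $\psi(1)$ is then odd, so $h(\theta)\ge Q(\psi)+1$. For $p=2$ this gives $h(\theta)\ge3n-4+2/N\ge2n$, and for $p\ge3$ it gives $h(\theta)>3n-3\ge2n$. Both are excluded. Therefore $\psi=\pm\psi_I$ with $s=|I|\le N$. We go through the values of $s$.

\emph{Odd $s\ge3$.} We may assume $0\in I$ and $N\notin I$. Since $v(1-\zeta^i)=v(1+\zeta^i)$ for $i\neq0,N$,
$$Q(I)=1+\tfrac12\bigl(Q(I\setminus\{0\})+Q(I\cup\{N\})\bigr).$$
If $s\ge5$, then $n\ge5$ and $Q(I)\ge4n-11\ge2n-1$, which is too large. If $I=\{0,\pm i\}$, then $n\ge4$ and $Q(I)=3n-3-8v(1-\zeta^i)$. This is less than $2n-1$ only if $i=\pm N/2$. In that case $Q(I)=3n-7$, and $h(\theta)<2n$ forces $|x|=|y|=1$.

\emph{Even $s\ge4$.} If $s\equiv2\pmod4$, then $n\ge5$ and \eqref{eq:hadamard} gives $h(\theta)\ge2n-2\ge2a(\theta)$. If $4\mid s$, then $h(\theta)\ge4n-12\ge2n-4\ge2a(\theta)$. The value $h(\theta)=4$ requires $n=4$, $x=y=0$ and equality in Hadamard's inequality. Then $I$ consists of the even or of the odd residues, so $\theta=\pm(\chi_{7,1}+\chi_{7,3})$.

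\emph{The case $s=2$.} Here $a(\theta)\le n-1$ and $Q(I)\ge2n-4$. So $h(\theta)<2a(\theta)$ forces $x=y=0$. If $h(\theta)=4$, there are two possibilities. For $n=3$, $\theta$ is a signed sum of two characters with $a=2$, so $a(\theta)\le1$. For $n=4$, $\theta$ is $\pm\chi_{7,2}$ or $\pm\sum_i\chi_{7,i}$, so $a(\theta)=3$.

\emph{The case $s=0$.} Here $a(\theta)\le2$. If $h(\theta)<2a(\theta)$, then $\theta$ is $\pm\chi_5$ or $\pm\chi_6$. If $h(\theta)=4$, then $\theta=\pm\chi_5\pm\chi_6$ and $a(\theta)\le1$.

This proves (ii). In (i), the $\psi_j(1)$ agree modulo $2N$, so we may assume $\psi_j=\psi_{I_j}$ with a common size $s\le3$. If $s=1$, we have (I). The elements $\pm\chi_5,\pm\chi_6$ are pairwise incongruent modulo $\Gamma_0$, so $s\neq0$. If $s=2$, we have (II), because $(1+\lambda^N;0,0)$ is not congruent to any $\chi_{7,i}$.

Finally, let $s=3$. Congruence modulo $\Gamma_0$ makes all $x_j$ equal, and makes $\psi_j$ determine $y_j$. So $r=2$, with sets $\{0,\pm N/2\}$ and $\{N,\pm N/2\}$. Then $h(\theta_1,\theta_2)\ge(2n-7)+\frac12-\frac32\ge0$, contrary to assumption.
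\end{proof}

\section{Universal deformation rings}\label{s:udr}

We keep the notation of \S\ref{s:stable}. The classes in $\Gamma$ of all lifts $L_\phi$ of $V$ lie in one coset of $\Gamma_0$. The value of $a(\theta)$ on this coset is the number $a$ of Lemma \ref{lem:lifts}.

\subsection{The finite case}

\begin{thm}\label{thm:finite}
In the finite case, one of the following holds:
\begin{enumerate}
\item[(i)] $R\cong W$;
\item[(ii)] $l=2$, $R\cong W[\Z/2]$, and the classes of the lifts are as in {\rm(I)};
\item[(iii)] $R\cong W[[t]]/(p_n(t))$, and the classes of the lifts are as in {\rm(II)}.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:lifts}(i), $F\otimes_WR$ is \'etale over $F$. So $R$ has exactly $r=\mathrm{rank}_WR$ points $\phi_j$. Assume $r\ge2$. Let $\theta_j=(\psi_j;x_j,y_j)$ be the class of $L_{\phi_j}$, and put $v_j=v(\phi_j(J))$. By Lemma \ref{lem:lifts},
$$h(\theta_i,\theta_j)<a\le h(\theta_j)=a+v_j<2a\qquad(i\ne j).$$
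So the $\theta_j$ are distinct. If $r=2$, then $e=1$ and $h(\theta_1,\theta_2)<0$. Thus Lemma \ref{lem:short}(i) applies.

A generalized decomposition number at $\sigma$ is the value of a character on the product of $\sigma$ with a primitive idempotent of $WC_G(\sigma)$. The trace of this product on $U$ gives, up to sign, an element $\tau\in R$ with $\phi_j(\tau)=\psi_j(\sigma)$ for all $j$.

\emph{Case} (II). Here $a=n-1$. Index the points by a set $I\subset\{1,\dots,N-1\}$ so that $\theta_i=\chi_{7,i}$, and put $\tau_i=\zeta^i+\zeta^{-i}$. Since $p_n'(\tau_i)=\pm2N/(\zeta^i-\zeta^{-i})^2$, we get
$$v_i=h(\theta_i)-a=n-1-2v(\zeta^i-\zeta^{-i})=\sum_{1\le j<N,\ j\ne i}v(\tau_i-\tau_j).$$
The discriminant of $R$ is the norm of $J$ \cite[Appendix]{mr}, so its valuation is $\sum_{i\in I}v_i$. It divides the discriminant of the suborder $W[\tau]$, whose valuation is $\sum_{i\ne j\in I}v(\tau_i-\tau_j)$. All terms are positive. Hence $I=\{1,\dots,N-1\}$ and $R=W[\tau]\cong W[[t]]/(p_n(t))$.

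\emph{Case} (I). Here $a=n$, and
\begin{equation}\label{eq:xy}
\tfrac12(x_j^2+\kappa y_j^2)=1+v_j .
\end{equation}
The $\theta_j$ are distinct and Galois invariant, so all $\phi_j$ take values in $W$. Suppose $\psi_j=1$ for $r_1$ points and $\psi_j=\lambda^N$ for $r_2$ points. The class $\Theta=\sum\theta_j=(r_1+r_2\lambda^N;x,y)$ of $U$ satisfies
\begin{equation}\label{eq:Theta}
2h(\Theta)=(n-2)r^2+n(r_1-r_2)^2+x^2+\kappa y^2 .
\end{equation}

Let $e=1$. Then $v_j=\sum_{i\ne j}v(\phi_i(t)-\phi_j(t))\ge r-1$. Lemma \ref{lem:lifts} gives
$$h(\Theta)=\sum_j(n-v_j)\le r(n-r+1).$$
With \eqref{eq:Theta}, this says $n\bigl(r^2-2r+(r_1-r_2)^2\bigr)\le2r$. So $r_1=r_2=1$, and $\tau$ takes the values $1$ and $-1$. The local ring $R$ lies between $W[\tau]$ and $W\times W$. Hence $R=W[\tau]\cong W[\Z/2]$. Now $v_j=1$, and \eqref{eq:xy} with odd $x_j,y_j$ forces $\kappa=3$, that is, $l=2$.

Let $e=2$, so $r=4$. The Jacobian matrix at $\phi_j$ has entries in $2W$, so $v_j\ge2$. Since $x_j,y_j$ are odd, \eqref{eq:xy} then gives $v_j\ge4$, with equality only if $\kappa=1$ and $x_j^2+y_j^2=10$. By \eqref{eq:Theta} and Lemma \ref{lem:lifts}(iii),
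$$8n-16+\tfrac12(x^2+\kappa y^2)\le h(\Theta)\le8n-\sum_jv_j .$$
So the four vectors $(x_j,y_j)$ have squared length $10$ and sum zero. They are congruent modulo $4$. But such a residue class contains only two vectors of squared length $10$, and they are linearly independent. This is a contradiction.
\end{proof}

\subsection{The torsion case}\label{ss:torsion}

Now let $R=W[[t]]/(g)$ with $2\mid g$. By Lemma \ref{lem:lifts}(i), $g\ne0$. Write $g=2^mf$ with $2\nmid f$. Let $\tilde A$ be the completion of $W[[t]]_{(2)}$. This is a discrete valuation ring with uniformizer $2$ and residue field $k((t))$. Put
$$A=\tilde A/2^m=R_{(2)},\qquad M=A\otimes_RU,\qquad E^*=E^*(M,M).$$
The derivation $\partial=d/dt$ acts on $\tilde A$ and $A$, and it preserves every ideal. Let $\alpha\in E^1$ be its Kodaira--Spencer class. Let $\gamma\in E^2$ be the obstruction to lifting $M$ to $\tilde A/2^{2m}$.

\begin{lemma}\label{lem:generic}
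The class $\gamma$ is invertible in $E^*$. Each $E^i$ is free of rank one over $A$, and $E^0$, $E^1$ are generated by $1$, $\alpha$.
\end{lemma}

\begin{proof}
In $K(U,U)$, all terms have rank one, $d^0=0$, and $d^1$ is a unit multiple of $g'$. So $d^1$ vanishes over $A$, and $E^1=A\alpha$ is free by Lemma \ref{lem:complex}(ii). Also, $V'=M/2M$ has a non-trivial self-extension. Hence it is not projective, and its stable endomorphism ring is $k((t))$.

Up to a unit, $\gamma$ comes from the obstruction to lifting $U$ to $W[[t]]/(g^2)$. That class has non-zero image in $\Ext^2(V,V)$, because $U$ does not lift modulo $(2g,tg)$. So it is represented by a basis of $K^2$. Hence $\gamma$ spans $\Ext^2(V',V')$.

Let $k'$ be an algebraic closure of $k((t))$. Extend scalars in $V'$ along the embeddings $k((t))\to k'$ given by $t\mapsto t^j$, $j\ge1$. By Lemma \ref{lem:complex}(i), there are no non-zero stable homomorphisms between two different such modules. Over a tame algebra, all but finitely many indecomposable modules of a given dimension are isomorphic to their Auslander--Reiten translates \cite[Thm.~D]{cb}. So one of these modules, and hence $V'$, is stably isomorphic to its second syzygy. Thus $\gamma:\Omega^2M\to M$ is a stable isomorphism modulo $2$, and therefore a stable isomorphism. The remaining statements follow, since $E^0$ is dual to $E^{-1}\cong E^1$.
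\end{proof}

\begin{lemma}\label{lem:range}
We have $2\le m\le n$. If $l=2$, then $m\le n-1$.
\end{lemma}

\begin{proof}
Since $|D|$ kills $E^0=A$, we have $m\le n$. Suppose $m=1$. The restriction of $M$ to $\langle z\rangle$ is then a permutation module, so it lifts to $\tilde A$. Thus the invertible class $\gamma$ restricts to zero, and $M$ is projective over $\langle z\rangle$. As $z$ is the only involution in $D$, the module $M$ is projective, which is false. So $m\ge2$.

If $l=2$, the class $\beta$ of Lemma \ref{lem:period} maps into $2^{m-1}E^2$. Hence $2^{n-1}u=\beta^2$ maps to zero, and $m\le n-1$.
\end{proof}

We now use the restriction to $C$ from \S\ref{s:blocks}. Let $s$ be the rank of $M^\flat$. Lift the action of $\sigma$ on $M^\flat$ to a matrix $S\in\mathrm{GL}_s(\tilde A)$, and define
$$S^{2N}=1+2^mX,\qquad Y=(\partial S)S^{-1}.$$
Identify $E_C^i$ with $E_C^{i+2}$ by means of $\xi$. Then even classes are invariant matrices over $A$ modulo norms, and odd classes are matrices of norm zero modulo the image of $\sigma-1$. After adjusting signs, $\res\gamma=X$ and $\res\alpha=Y$.

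By Lemma \ref{lem:local}(i), $\cores(1)\neq0$, so $E_C^*\ne0$. Hence the class $u'$ of Lemma \ref{lem:local}(iii) generates $E^4$. Write $\gamma^2=\Delta u'$ with $\Delta\in A^\times$. Then
\begin{equation}\label{eq:X2}
X^2=\Delta\quad\text{in }E_C^0 .
\end{equation}
Since $D/[D,D]$ has exponent $2$, we have $(\det S)^2\equiv1\pmod{2^m}$. Differentiating this congruence, and raising it to the $N$-th power, gives
\begin{equation}\label{eq:traces}
2\tr Y=0\text{ in }A,\qquad\tr X\in NA .
\end{equation}
The class $\alpha\gamma u'^{-1}$ generates $E^{-1}$, so $t_G$ maps it to a unit. By Lemma \ref{lem:local}(i) and $[D:C]=2$,
\begin{equation}\label{eq:YX}
\tr(YX)\in2A^\times .
\end{equation}

\begin{lemma}\label{lem:rank}
The rank $s$ is even and divisible by $2^{n-m}$.
\end{lemma}

\begin{proof}
Write $M^\flat|_C$ as the sum of a free module and a module $M_0$ whose reduction has no free summand. The free part has rank divisible by $2N$. Choose $S$ compatibly, with $X=0$ on the free part. On $M_0/2M_0$, the matrix $X^2-\Delta$ is nilpotent by \eqref{eq:X2}. So $X$ is invertible on $M_0$, and $\tr X$ reduces to $\mathrm{rank}(M_0)\sqrt\Delta$ modulo $2$. By \eqref{eq:traces}, $s$ is even.

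Let $\epsilon$ be an eigenvalue of the part of $S$ lifting $M_0$, and put $w_j=v(\epsilon^{2^j}-1)$. Then $w_{n-1}=m$. We have $w_{j+1}=2w_j$ if $w_j<1$, $w_{j+1}\ge2$ if $w_j=1$, and $w_{j+1}=w_j+1$ if $w_j>1$. Let $j$ be minimal with $w_j\ge1$. Then $j\ge n-m$. If $j>0$, then $w_j<2$, and so $w_j=1$ because $m$ is an integer. In that case $w_0=2^{-j}$. So the degree of $\epsilon$ over the fraction field of $\tilde A$ is always divisible by $2^{n-m}$, and hence so is the rank of $M_0$.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $m\in\{2,n-1,n\}$.
\end{lemma}

\begin{proof}
Suppose $3\le m\le n-2$. Then $4\mid s$. By \eqref{eq:traces}, $\tr X=0$ and $\tr Y\in4A$. Define $\omega,\nu\in A$ by
$$\omega=\cores(\sigma^{-1}),\qquad\nu\gamma=-\cores(\sigma^{-1}\xi).$$
Lemma \ref{lem:local}(ii) says that $\res(\nu\gamma)=(2\sigma-\omega)\xi$, that is,
\begin{equation}\label{eq:key}
2S=\omega+\nu X\quad\text{in }E_C^0 .
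\end{equation}
It also gives
$$(\nu\gamma)^2=-\cores\bigl(\sigma^{-1}(2\sigma-\omega)\xi^2\bigr)=\bigl(\omega^2-2\cores(1)\bigr)u'.$$
By Lemma \ref{lem:local}(i), we conclude that
\begin{equation}\label{eq:four}
\omega^2-\nu^2\Delta\in4A^\times .
\end{equation}

Since $2N=0$ in $A$, the trace is well defined on $E_C^*$ in all degrees. Multiply \eqref{eq:key} by $1$, $X$, $Y$ and $YX$, and take traces. Using \eqref{eq:X2}, we find
\begin{align*}
2\tr S&=s\omega,&2\tr(YS)&=\omega\tr Y+\nu\tr(YX),\\
2\tr(SX)&=s\nu\Delta,&2\tr(YSX)&=\omega\tr(YX)+\nu\Delta\tr Y .
\end{align*}
In $\tilde A$ we have $2^m\tr(S\,\partial X)=2N\tr(S^{2N}\partial S)$. Hence, in $A$,
$$\tr(YS)=\partial\tr S,\qquad\tr(YSX)=\partial\tr(SX)-2^{n-1-m}\,\partial\tr S .$$

Let $\mathfrak a=\omega A+\nu A$. The elements $2\tr S$ and $2\tr(SX)$ lie in $4\mathfrak a$. This ideal is stable under $\partial$, so it also contains $2\tr(YS)$ and $2\tr(YSX)$. By \eqref{eq:YX}, it then contains $2\nu$ and $2\omega$. Thus $2\mathfrak a\subset4\mathfrak a$, so $2\mathfrak a=0$ and $\mathfrak a^2=0$. Now \eqref{eq:four} gives $4=0$ in $A$, contradicting $m\ge3$.
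\end{proof}

\begin{thm}\label{thm:torsion}
In the torsion case, one of the following holds:
\begin{enumerate}
\item[(i)] $R\cong W[[t]]/(2^m)$ with $m\in\{2,n-1,n\}$, where $m=n$ requires $l=3$;
\item[(ii)] $n\ge4$, $R\cong W[[t]]/(2^{n-1}t)$, and the unique lift $L$ of $V$ over $\OO$ has $h(L,L)=2a=2n-2$.
\end{enumerate}
\end{thm}

\begin{proof}
If $f$ is a unit, (i) follows from Lemmas \ref{lem:range} and \ref{lem:gap}. Otherwise $R$ has a point $\phi$. Put $L=L_\phi$. The module $E^2(L,L)$ is cyclic and killed by $2^a$, so $m+v(\phi(f'))\le a$ by Lemma \ref{lem:lifts}(i). Lemma \ref{lem:local}(i), applied to the identity of $L$, gives $a=n-v(s)$. So $a\le\min(m,n-1)$ by Lemma \ref{lem:rank}. Hence $a=m\le n-1$ and $\phi(f')$ is a unit. It follows that $R\cong W[[t]]/(2^mt)$ and $h(L,L)=2a$.

It remains to exclude $m=2$. In that case Lemma \ref{lem:short}(ii) shows that $n=4$ and that the character of $L$ is $\pm(\chi_{7,1}+\chi_{7,3})$ modulo projective characters. Put $\delta=\chi_{7,1}(1)/|G|=\chi_{7,3}(1)/|G|$, so that $v(\delta)=-3$.

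Let $(C,b_C)\le(D,b_D)$, and let $c$ be the relative trace of $\sigma b_C$ from $C_G(\sigma)$ to $G$. The simple module of $b_C$ has height zero and defect group $C$. So, by Proposition \ref{prop:table}(iii), $c$ acts on $\chi_{7,1}$ and $\chi_{7,3}$ by scalars $\varpi$ and $-\varpi$ with $\varpi\in\sqrt2\,W^\times$ (compare \cite[\S5]{quat}). Projective characters take values in $|G|\OO$ on $WG$. Therefore, on $L$, we have $t_G(c)=0$ and $t_G(c^2)=\pm2\delta\varpi^2\neq0$. Since $E^0(L,L)$ is generated by the identity, duality and $t_G(c)=0$ give $c=0$ in $E^0(L,L)$. This contradicts $t_G(c^2)\ne0$.
\end{proof}

\begin{rem}
If $\End_{kG}(V)\cong k$, as in \cite{quat,tame}, then we are in the finite case. Otherwise the module $V'\cong\Omega^2V'$ of Lemma \ref{lem:generic} has only scalar endomorphisms. The projective covers of $V'$ and $\Omega V'$ have the same composition factors, so they are isomorphic. Hence the top and the socle of $V'$ are isomorphic, and $V'$ is simple. This would give infinitely many simple $k'G$-modules.
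\end{rem}

\subsection{Existence}

\begin{prop}\label{prop:exist}
Every ring in the row of Theorem $\ref{thm:main}$ that belongs to $B$ occurs as $R(G,V)$ for some $V$ in $B$ with $\sEnd_{kG}(V)\cong k$.
\end{prop}

\begin{proof}
We use the decomposition matrices of \cite{erd}, reproduced in \cite[Appendix]{brauer}. Interchange $\chi_5$ and $\chi_6$ if necessary. Then there is an indecomposable projective module $P$ with multiplicity-free character whose constituents are, up to sign, two characters of height zero, $\chi_5$, and all $\chi_{7,i}$.

Let $L$ be a torsion-free quotient of $P$, over $W$ or $\OO$. Then $\Hom(\Omega L,L)=0$, so $E^1(L,L)=0$. Hence $k\otimes L$ has stable endomorphism ring $k$ whenever $E^0(L,L)$ is non-zero and cyclic.

\emph{The rings finite over $W$.} Take $L$ irreducible. Then $h(L,L)<2a$, so $k\otimes L$ is in the finite case by Theorem \ref{thm:torsion}. By Lemma \ref{lem:lifts}(i), its deformation ring is $W$ exactly when $h(L,L)=a$. So $\chi_5$ gives $W$, with $a=2$. If $l=3$, a character of height zero gives $W$, with $a=n$. By Theorem \ref{thm:finite}, a character of height zero gives $W[\Z/2]$ if $l=2$, and $\chi_{7,1}$ gives $W[[t]]/(p_n(t))$ if $n\ge4$.

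\emph{The rings $W[[t]]/(4)$ and $W[[t]]/(2^n)$.} Let $L$ be one of the $WG$-lattices just found with deformation ring $W$. So $a=2$, or $l=3$ and $a=n$. Put $V_0=L/2L$. The groups $E^i(V_0,V_0)$ have dimensions $1,0,0,1$ for $i=0,1,2,3$. Take the non-split extension
$$0\to\Omega^2V_0\to V\to V_0\to0 .$$
The long exact sequences give $E^0(V_0,V)=0$ and $E^2(V_0,V)\cong E^2(V_0,\Omega^2V_0)\cong k$. They then show that $\sEnd(V)\cong k$ and that
\begin{equation}\label{eq:onto}
E^2(V_0,\Omega^2V_0)\to E^2(V,V)\quad\text{is surjective.}
\end{equation}

Suppose $V$ has a lift over $\OO$. Its class $\theta$ is congruent to twice that of $L$. We have $h(\theta)\ge2$, as for all non-zero elements of $\Gamma$. By Lemma \ref{lem:lifts} and Theorem \ref{thm:torsion}, $h(\theta)\le2a(\theta)$ and $a(\theta)\ge2$. If $a=2$, then $a(\theta)=1$, a contradiction. If $a=n$, then $\psi(1)\equiv\pm2\pmod{2N}$ and $x\equiv y\equiv2\pmod4$. By \eqref{eq:hadamard} and \eqref{eq:levels}, $h(\theta)\ge2n>2a(\theta)$, again a contradiction. Hence $R(G,V)\cong W[[t]]/(2^m)$ for some $m$.

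We have $E^1(L,\Omega^2L)=0$ and $E^2(L,\Omega^2L)\cong W/2^a$. So the extension lifts to an extension of $L/2^aL$ by $\Omega^2L/2^a\Omega^2L$. The obstruction to lifting this extension modulo $2^{a+1}$ spans $E^2(V_0,\Omega^2V_0)$. Its image in $E^2(V,V)\ne0$ is the obstruction to lifting the middle term, and it is non-zero by \eqref{eq:onto}. Thus some morphism $R(G,V)\to W/2^a$ does not lift to $W/2^{a+1}$. This means $m=a$.

\emph{The ring $W[[t]]/(2^{n-1}t)$, $n\ge4$.} Let $L$ be the quotient of $P$ over $W$ with constituents $\pm\chi_5$ and $\pm\chi_{7,N/2}$. Let $\delta_1,\delta_2$ be the degrees of these constituents divided by $|G|$. Their valuations are $-2$ and $1-n$. As $L$ is indecomposable, $\End(L)\subset W\times W$ has a basis $1$, $\rho=(2^j,0)$ with $j\ge1$.

Put $\rho'=\rho-2^j\delta_1/(\delta_1+\delta_2)\in\End(L)$. Then $t_G(\rho')=0$, and $t_G(\rho\rho')$ is represented by $4^j\delta_1\delta_2/(\delta_1+\delta_2)\in W$. By duality, $\rho'=0$ in $E^0(L,L)$, so this module is cyclic. Thus $V=L/2L$ has stable endomorphism ring $k$. Here $h(L,L)=2+(2n-4)=2a$, so Lemma \ref{lem:lifts}(iii) excludes the finite case. By Theorem \ref{thm:torsion}, $R(G,V)\cong W[[t]]/(2^{n-1}t)$.

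\emph{The ring $W[[t]]/(2^{n-1})$, $n\ge4$.} Keep the last module $V$. For an algebraically closed field $k'\supset k$, consider the matrix representations of $G$ over $W(k')/2^{n-1}$ with three properties: the reduction has the Brauer character of $V$; the reduction has stable endomorphism ring $k'$; there is no lift to $W(k')/2^n$. In Witt coordinates, these representations form a constructible set defined over $k$.

This set has a point over an algebraic closure $k'$ of $k((t))$. Indeed, extend scalars along an embedding $\tilde A\to W(k')$ in the module $M$ of \S\ref{ss:torsion}, and use Lemma \ref{lem:generic}. So the set also has a point over $k$. Let $V_1$ be its reduction.

Some morphism $R(G,V_1)\to W/2^{n-1}$ does not lift to $W/2^n$. This excludes $W$ and all rings in Theorem \ref{thm:torsion} except $W[[t]]/(2^{n-1})$. Cases (ii) and (iii) of Theorem \ref{thm:finite} are excluded too, since any lift of $V_1$ over $\OO$ would have $x\equiv2\pmod4$.
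\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
The case $l=1$ was explained in \S\ref{s:intro}. For $l\ge2$, the table follows from Theorems \ref{thm:finite} and \ref{thm:torsion} and Proposition \ref{prop:exist}. Each ring in the table is a complete intersection of dimension one. The rings $W$, $W[\Z/2]$ and $W[\Z/2\times\Z/2]$ are quotients of $WD$, and $W[[t]]/(p_n(t))$ is a subquotient by \cite[Lemma 5.3]{quat}. The other rings reduce to $k[[t]]$ modulo $2$. They are not finite over $W$, so they are not subquotients of $WD$.
\end{proof}

\end{document}
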